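# The Worst-Case Ratio of LPT Scheduling on Uniform Machines Lies Between 1.547 and 1.554

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the longest processing time (LPT) rule for minimizing the makespan on machines of different speeds. Its worst-case approximation ratio has been open since 1977, and the best known bounds are $1.54$ and $1+\sqrt3/3\approx1.5773$. We first determine how few jobs can fill a single machine. We then prove that LPT is always within a factor $1.554$ of the optimum, using job weights that jump at two *cut-off* sizes read from the LPT schedule. Finally, we construct an instance with ratio at least $1.547$. Hence the worst-case ratio is $1.55$ when rounded to two decimal places. We do not determine its exact value.

## I. Introduction

We consider independent jobs that must be scheduled, without preemption, on machines of different speeds. The LPT rule takes the jobs in nonincreasing order of size and places each one where it completes earliest. Polynomial approximation schemes exist for this problem [8], but LPT remains the standard simple heuristic. Our goal is to find $\rho^*$, the supremum over all instances of the ratio between the LPT makespan and the optimal makespan.

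For $m$ identical machines, the ratio is $4/3-1/(3m)$ [1]. For arbitrary speeds, reference [2] proves $3/2\le\rho^*\le2$. Reference [3] narrows this to $1.512\le\rho^*\le19/12$, and the independent work [4] obtains $1.52\le\rho^*\le5/3$. The best bounds known to us are those of Kovács [5],
$$1.54\le\rho^*\le1+\sqrt3/3 .$$
Later work gives exact ratios for three, four and five machines [6], and a near-linear time implementation [7]. In this paper, we prove
$$1.547\le\rho^*\le1.554 .$$
This improves both bounds and reduces the gap from about $0.037$ to $0.007$, although it does not close it.

We first treat the upper bound. We use weight functions, a classical tool in bin packing [9], but we choose the weights after seeing the schedule. We fix a curve that prescribes how large a job completing at a given time should be. If the schedule respects the curve, then a weighted count of the jobs gives a contradiction. If it does not, then an offending job defines a cut-off size, and we raise the weights above that size.

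We then treat the lower bound. We use one very fast machine and many slower machines, each of which trades jobs for slightly larger ones. Chains of one-job machines of this kind appear in [2], and a repeated job-exchanging process is developed in [5]. We use exchange machines with up to fourteen jobs, and we reduce the whole construction to a small table.

## II. System Model and Problem Formulation

A job of size $w$ takes time $w/s$ on a machine of speed $s$. Each machine runs its jobs consecutively from time $0$, in the order in which it receives them. The *load* of a set of jobs is its total size. Ties in LPT are broken arbitrarily.

In Sections II–IV, we set
$$\rho=1.554,\qquad a=\frac1{\rho-1}=1.80505\ldots,$$
and we suppose that some instance has ratio at least $\rho$. We normalize it in the usual way [5], [6]. Scale time so that the optimal makespan is $1$. Let $J$ be the first job in the LPT order that completes at time $\rho$ or later, and delete all jobs after $J$. Then scale sizes and speeds together so that $J$ has size $1$. All sizes are now at least $1$.

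For a machine of speed $s$, let $L$ be the set of jobs that LPT gives it before $J$. Let $O$ be its set of jobs in a fixed schedule of makespan at most $1$. Then
$$\operatorname{load}(O)\le s,\qquad \rho s-1\le\operatorname{load}(L)<\rho s. \tag{1}$$
We call a job of $L$ *early* if it completes by time $1$, and *late* otherwise. If $s\ge1$, then $L$ is nonempty. If $s>a$, then $\rho s-1>s$, so $L$ contains a late job. For a function $f$ of the job size, $f(L)$ denotes its sum over $L$.

**Lemma 1.**

(a) *If a job other than $J$ has size $p$ and completes at time $t$, then on every machine the jobs of $L$ of size at least $p$ have load at least $ts-p$.*

(b) *No positive function $f$ satisfies $f(L)\ge f(O)$ on every machine with $s\ge1$.*

**Proof:** If (a) failed on some machine, the job would have completed earlier there. For (b), note that $O$ is empty when $s<1$. Summing over all machines gives $0\ge f(1)$, since the sets $L$ omit exactly the job $J$. ∎

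We will construct a function that contradicts part (b).

## III. Characterizing One Machine: Fewest Jobs for a Given Speed

Define the convex, nondecreasing function
$$d(t)=\max\{3/4,\;e^{t-\rho}\},\qquad 0\le t\le\rho .$$
For $t\ge\rho-\ln(4/3)$, integration gives
$$\frac1a+\int_1^t d=d(t)+\eta,\qquad \eta=0.554+\tfrac34\left(0.554-\ln\tfrac43\right)-\tfrac34=0.003738\ldots \tag{2}$$

**Definition 1.** The *cost* of a job of size $w$ is $c=w/a$ if it is early, and $c=1$ if it is late. A late job completing at time $t$ is *thin* if $w\,d(t)\le1$. A sequence of jobs of arbitrary positive sizes, run at speed $s>a$, is *regular* if its load is exactly $\rho s-1$ and all its late jobs are thin.

**Lemma 2.** *If the early jobs of a regular sequence have load $s-z$, then its total cost is at least*
$$s-\frac78+\eta s+\left(\frac34-\frac1a\right)z .$$

**Proof:** Consider a late job of size $w$ running on $[t',t]$. By convexity, thinness and $d\le1$,
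$$s\int_{t'}^{t}d\le w\,\frac{d(t')+d(t)}2\le1-\frac{d(t)-d(t')}2 .$$
The late jobs cover $[1-z/s,\tau]$, where $\tau=\rho-1/s$. We sum over them and add the early cost $(s-z)/a$. The total cost is then at least
$$s\left(\frac1a+\int_1^\tau d\right)+\frac{d(\tau)-3/4}2+\left(\frac34-\frac1a\right)z .$$
Convexity also gives $s\int_\tau^\rho d\le(d(\tau)+1)/2$. The claim follows from (2) with $t=\rho$. ∎

**Lemma 3.** *If a regular sequence consists of $k$ jobs, each of size at most $a$, then $k\ge s-(a-1)$.*

**Proof:** Suppose $s>s_0:=k+a-1$. Let $q$ be the number of early jobs, and let $x=s/a$. If $q\ge x$, then $q$ exceeds the early cost by at least $\lceil x\rceil-x$. If $q<x$, then $z\ge a(x-\lfloor x\rfloor)$. Since $3a/4-1>0.35$, Lemma 2 gives
$$k\ge s-\tfrac78+\eta s+\Lambda(s/a),\qquad \Lambda(x)=\min\{\lceil x\rceil-x,\;0.35(x-\lfloor x\rfloor)\}.$$
The function $\Lambda$ is $1$-periodic and $1$-Lipschitz, so the right side increases with $s$. Evaluating it at $s_0$, we obtain
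$$\eta s_0+\Lambda\big(0.554(k-1)\big)<\tfrac78-(a-1)<0.07. \tag{3}$$

For $k\ge18$, the first term alone violates (3). For $k\le17$, the fractional part of $0.554(k-1)$ lies in $[0.2,0.93]$, so that $\Lambda\ge0.07$, unless $k\in\{1,3,10,12\}$. For $k=12$, the left side of (3) exceeds $0.047+0.032$. For $k=1$, the single job would have size $\rho s-1>a$.

In the other two cases, we use the fact that the last job is late and thin, so its size is at most $e^{1/s}$. For $k=3$, the load is at most $2a+e^{1/s_0}<4.911$, whereas $\rho s_0-1>4.913$.

For $k=10$, we have $s>10.805$. Working backward from time $\rho-1/s$, the last four jobs are all late, and their sizes are at most
$$e^{1/10.8}<1.098,\qquad e^{2.098/10.8}<1.215,\qquad 4/3,\qquad 4/3 .$$
The first six jobs therefore have load greater than $\rho s-5.98>s$. Thus the sixth job is late, and these six jobs have load at most $5a+4/3<s$. This is a contradiction. ∎

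## IV. Bounding the Worst-Case Ratio from Above

The first cut-off size, $v$, is the smallest size exceeding $4/3$ of any late job in the LPT schedule. We set $v=\infty$ if there is none. Jobs of size at least $v$ are *heavy*, and the others are *light*. Every late light job has size at most $4/3$.

Let $H$ be the load of the heavy jobs in $L$. Lemma 1(a) gives
$$H>s-v. \tag{4}$$
In particular, $L$ contains a heavy job whenever $s\ge v$.

**Lemma 4.** *We have $v>2$.*

**Proof:** Suppose $v\le2$. Give light jobs weight $1$, heavy jobs of size at most $a$ weight $4/3$, and the other heavy jobs weight $\lfloor3w\rfloor/3$. We show that $f(L)\ge f(O)$ whenever $s\ge1$.

If $s<v$, then $f(O)\le1\le f(L)$. If $v\le s\le a$, then $f(O)\le4/3\le f(L)$. Hence assume $s\ge v$ and $s>a$. All weights are multiples of $1/3$, and $f(w)\le w$. It therefore suffices to prove
$$f(L)>s-1/3. \tag{5}$$
Let $\beta=4/(3a)=0.73866\ldots$. Heavy jobs and late light jobs satisfy $f(w)\ge\beta w$. By (4), $L$ has at most one early light job.

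First, suppose that it has none. Then $f(L)\ge\beta(\rho s-1)$, which gives (5) for $s\ge2.75$. For $s<2.75$, we count the jobs in $L$.

- With three or more jobs, (5) is immediate.
- A single job has size greater than $s$, so (5) holds.
- Two jobs have weight at least $8/3$, unless one is heavy of size at most $a$ and the other is light. In that event, $f(L)=7/3$ and $s\le(a+7/3)/\rho<8/3$.

Next, suppose that $L$ has one early light job. Then its late jobs are all light, and their load is at least $0.554s-1>0$.

- If $s\ge6$, then $f(L)\ge\beta(\rho s-1)-(2\beta-1)>s-1/3$.
- If $s<6$ and there are at least two heavy jobs, then $f(L)\ge14/3$. When $s\ge5$, there are at least two late jobs, and $f(L)\ge17/3$.
- If there is one heavy job and $H>a$, then $f(L)>H-1/3+2>s-1/3$ by (4).
- If there is one heavy job and $H\le a$, then $s<2a<11/3$ and $f(L)\ge10/3$.

Thus (5) always holds, contradicting Lemma 1(b). ∎

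The second cut-off size, $y$, is the largest size of a late light job that is not thin. We set $y=1$ if there is none. Then $1\le y\le4/3$. Put
$$h=y-1,\qquad t_y=\rho-\ln y .$$
If $y>1$, the defining job completes after $t_y$. Hence, by Lemma 1(a),
$$\text{the jobs of }L\text{ of size at least }y\text{ have load greater than }t_ys-y. \tag{6}$$

We call a light job *small*, *big*, *intermediate* or *large* according as its size lies in $[1,y)$, $[y,a]$, $(a,2)$ or $[2,v)$. Intermediate and large jobs are early. An intermediate job has cost less than $2/a=1.108$.

Let $U(w)=3/2$ for $a<w<2$, and $U(w)=\lfloor w\rfloor$ otherwise. When $y>1$, define
$$M=\lceil1/h\rceil,\qquad \delta=1/M,\qquad F(w)=\lfloor w\rfloor+\delta\left\lfloor\frac{w-\lfloor w\rfloor}h\right\rfloor ,$$
so that $h/y\le\delta\le h$. Our weights are
$$f(w)=\begin{cases}\min\{F(w),\,(1+\delta)U(w)\},&w<v,\\ w,&w\ge v.\end{cases}$$
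When $y=1$, we take $\delta=0$, and $f=U$ on light jobs. A light job is *capped* if $f=(1+\delta)U$. Small jobs have weight $1$ and are not capped. Big jobs are capped.

We record three properties of these weights.

**(P1)** We have $f(w)\le w$. Hence $f(L)\ge s$ implies $f(L)\ge f(O)$.

**(P2)** Intermediate jobs have $f\ge3/2$. Indeed, $\lfloor(a-1)/h\rfloor\ge\lfloor0.8(M-1)\rfloor\ge M/2$ for $M\ge4$. If $M=3$, then $h=1/3$ and the first floor equals $2$.

**(P3)** Small jobs have $f\ge c$, and all other light jobs have $f\ge(1+\delta)c$. For capped jobs, this follows from $U\ge c$. An uncapped job that is not small is early, and
$$F(w)\ge\lfloor w\rfloor+\tfrac34\left(w-\lfloor w\rfloor-\tfrac13\right)\ge\tfrac34w\ge\tfrac43\cdot\frac wa .$$

Two kinds of machines satisfy $f(L)\ge f(O)$ immediately. If $1\le s\le a$, then $O$ has at most one job, of weight $1$ or $1+\delta$. If that weight exceeds $1$, then $s\ge y>1$, and by (6) the set $L$ has a job of weight at least $1+\delta$. Also, if $H\ge s$, then (P1) applies.

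For Lemmas 5–8, we therefore fix a machine with $s>a$ and $H<s$. Its heavy jobs are early. Let $C$ be the cost of $L$, let $C^+$ be the cost of its jobs of size at least $y$, and put $\lambda=s\ln y$.

**Lemma 5.**

(a) *If $\lambda\le1$, then $L$ cut off at time $\rho-1/s$ is regular, and $C\ge s-7/8$.*

(b) *If $\lambda>1$, then $C\ge(s+\lambda-1)/y$.*

(c) *If $y>1$, then $C^+>s/y-1$.*

(d) *If $\lambda<2$, then $C>s-1$.*

**Proof:** Every late job of $L$ is thin or has size at most $y$.

If $\lambda\le1$, then $\rho-1/s\le t_y$. A late job of size at most $y$ that ends by $t_y$ is thin, and shortening a thin job keeps it thin. Thus (a) follows from Lemma 2.

For (b) and (c), let $d_y$ equal $1/a$ on $[0,1]$ and $\min\{d,1/y\}$ afterward. The cost of each job is at least $s$ times the integral of $d_y$ over its running interval. By (2), $\int_0^{t_y}d_y\ge1/y$. Since $L$ runs at least until $t_y+(\lambda-1)/s$, we obtain (b). Since $d_y\le1/y$, (6) gives (c).

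For (d), we may assume $1<\lambda<2$. The inequality $h/\ln y\le1+h/2$ gives $sh<\lambda+h$. This is equivalent to $(s+\lambda-1)/y>s-1$. ∎

**Lemma 6.** *If $\lambda\ge2$, or if $L$ has a heavy job, then $f(L)\ge s$.*

**Proof:** If $L$ has a heavy job, then $H>2$. When $\lambda\le1$, this gives
$$f(L)\ge C+0.446H>s-0.875+0.892>s .$$
Now let $\lambda>1$. A heavy job has $f-(1+\delta)c\ge0.26w$. We apply (P3), Lemma 5(b) and (c), and the inequality $sh/y\le\lambda$:
$$f(L)-0.26H\ge C+\delta C^+\ge\frac{s+\lambda-1}y+\frac hy\left(\frac sy-1\right)\ge s+\frac{\lambda(1-h)-y}y .$$
The last fraction is nonnegative for $\lambda\ge2$, because $h\le1/3$. For every $\lambda>1$, it is at least $-2h/y\ge-1/2$, which suffices when $H>2$. ∎

From now on, assume that $\lambda<2$ and that $L$ has no heavy job. By (4), $s<v$, so $O$ has no heavy job either. Let $m$ be the number of intermediate jobs in $L$.

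**Lemma 7.** *If $\lambda\le1$ and every job of $L$ is capped, then $f(L)\ge f(O)$.*

**Proof:** It suffices to show $U(L)\ge U(O)$. Both numbers are multiples of $1/2$, and $U(O)\le s$.

If $m\ge1$, then $U(L)\ge C+1.5-1.108>s-1/2$, and we are done.

If $m=0$, split each large job of $L$ into $\lfloor w\rfloor$ equal pieces. The pieces are early and have size less than $a$. Lemmas 5(a) and 3 give $U(L)\ge s-(a-1)$. If $O$ has no intermediate job, then $U(L)-U(O)$ is an integer greater than $-1$. Otherwise $U(O)<s-(a-3/2)$, so $U(L)-U(O)>-1/2$. ∎

Lemma 7 completes the case $y=1$. The next lemma treats all remaining machines.

**Lemma 8.** *If $\lambda>1$, or if some job of $L$ is uncapped, then $f(L)\ge f(O)$.*

**Proof:** Here $y>1$. Write $s=n+\sigma$ with $n=\lfloor s\rfloor$. If $\sum_O\lfloor w\rfloor=n-i$, then
$$f(O)\le n-i+\delta\left\lfloor\frac{\sigma+i}h\right\rfloor\le n+\delta\left\lfloor\frac\sigma h\right\rfloor=F(s).$$
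We will show that $f(L)\ge F(s)$. Define
$$g(w)=\left\lfloor\frac{f(w)-\lfloor w\rfloor}\delta\right\rfloor,\qquad u(w)=\lfloor w\rfloor+h\,g(w).$$
Let $K=\sum_L\lfloor w\rfloor$ and $G=g(L)$. Then $f(L)\ge K+\delta G$ and $u(L)=K+hG$.

*Step 1: single jobs.* A small job has $u=1$. A big job or a capped large job has $u=y\lfloor w\rfloor\ge yc$. An uncapped job with $w>a$ has $u>w-h$, and hence
$$u-yc>a-y-h>0.805-2h>0 .$$
A capped intermediate job has $g=\lfloor(M+3)/2\rfloor$. Hence $u\ge3/2+h$ and $u-yc>0.35$.

Thus every job of size at least $y$ has $u\ge yc$. If $h\le1/4$, every intermediate job has $u>yc+h$.

*Step 2: we claim that $u(L)>s-h$.* There are three cases.

(i) $L$ has a small job. Then $u(L)\ge yC^++1>s-h$ by Lemma 5(c).

(ii) $L$ has no small job and $\lambda>1$. Then $u(L)\ge yC>s$ by Lemma 5(b).

(iii) $L$ has no small job and $\lambda\le1$. Then $C\ge s-0.875$, and some job with $w>a$ is uncapped. For this job, $u-c>0.446w-h$. If it is large, the claim follows. If it is intermediate, being uncapped implies
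$$\frac{0.805}h-1<\frac{M+3}2<\frac1{2h}+2,$$
so $h>0.1$. The set $L$ also has a late job, which is big and has $u-c=h$. Hence $u(L)>s-0.875+0.805>s-h$.

In cases (i) and (ii), Step 1 also shows that
$$u(L)>s\qquad\text{if }m\ge1\text{ and }h\le1/4. \tag{7}$$

*Step 3: rounding.* If $K>n$, then $f(L)>s$. If $K=n$, then Step 2 gives $G\ge\lfloor\sigma/h\rfloor$, and so $f(L)\ge F(s)$.

Suppose $K\le n-1$. Only intermediate jobs have $c>\lfloor w\rfloor$. By Lemma 5(d) and (P2),
$$K\ge C-0.108m>s-1-0.108m,\qquad f(L)\ge K+m/2. \tag{8}$$
Thus $m\ge1$, and $m\ge3$ gives $f(L)>s$.

Let $m\in\{1,2\}$. Then $K=n-1$ and $\sigma<0.216$. There is no large job in $L$, since such a job has $\lfloor w\rfloor-c>0.33$ and would force $K>C>s-1$.

In case (iii), the uncapped job is therefore intermediate, and $h>0.1$. Combining (8) with $C\ge s-7/8$ gives $m=2$ and $\sigma\le0.091<h$. Hence $f(L)\ge n=F(s)$.

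In cases (i) and (ii) with $h\le1/4$, (7) gives
$$G>(1+\sigma)/h>M-1+\lfloor\sigma/h\rfloor .$$
Hence $f(L)\ge n-1+\delta(M+\lfloor\sigma/h\rfloor)=F(s)$.

Finally, let $h>1/4$. Then $F(s)=n$ and $\delta\ge1/4$. For $m=2$, (8) gives $f(L)\ge n$. For $m=1$, the set $L$ has $n-1$ jobs. One is intermediate, another is late, and the rest have size at most $a$. By (1),
$$\rho n-1\le2+\tfrac43+(n-3)a,$$
which forces $n\ge5$. Lemma 5(c) then gives $C^+>2.75$, so $L$ has at least two big jobs. Therefore $f(L)\ge n-1+1/2+2\delta\ge n$. ∎

**Theorem 1.** *On every instance, the LPT makespan is less than $1.554$ times the optimal makespan.*

**Proof:** Otherwise, we normalize a counterexample as in Section II. Lemma 4 gives $v>2$. Machines with $1\le s\le a$ or $H\ge s$ were treated before Lemma 5, and Lemmas 6–8 treat all other machines with $s\ge1$. Thus $f(L)\ge f(O)$ on all of them, contradicting Lemma 1(b). ∎

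## V. Constructing an Instance for a Given Ratio

We now reduce the construction of bad instances to finitely many inequalities.

**Definition 2.** A *certificate* for the ratio $r$ consists of rational sizes $2>p_1>\dots>p_\ell>p_{\ell+1}=1$, deadlines $0=T_0<T_1<\dots<T_{\ell+1}=r$, and a *witness* for each $k\le\ell$. The witness is a sequence of $n_k-1\ge0$ sizes from $\{p_1,\dots,p_k\}$, with load $B_k$. Writing $s_k=n_kp_k$, we require:

- **(C1)** When the witness is run at speed $s_k$, each job of size $p_j$ completes strictly before $T_j$.
- **(C2)** $(B_k+p_k)/s_k>T_k$, with equality allowed when $n_k=1$.
- **(C3)** $s_k(r-T_k)<1$.
- **(C4)** $\sum_{k=1}^{\ell+1}(T_k-T_{k-1})/p_k<1$.

**Lemma 9.** *If a certificate for $r$ exists, then some instance has ratio at least $r$ under every tie-breaking rule.*

**Proof:** Choose a small $\varepsilon>0$ such that every $p_k$ is a multiple of $\varepsilon$. The allowed job sizes are the multiples of $\varepsilon$ in $[1,p_1]$. Set $T(p)=T_k$ for $p_{k+1}<p\le p_k$, and $T(1)=r$. A sequence of allowed sizes is *admissible* at a given speed if each job, of size $p$ say, completes strictly before $T(p)$.

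To *fill* a machine, go through the allowed sizes in decreasing order, and append copies of each size as long as the sequence stays admissible. Given a set of machines, the instance consists of all jobs in their fillings and one extra job of size $1$.

LPT reproduces the fillings. Indeed, apart from the extra job, the number of jobs of size $p$ equals the number of available positions that complete before $T(p)$, and LPT uses these positions first. The extra job then completes at time $r$ or later. It remains to choose the machines so that the optimal makespan is at most $1$.

*Step 1: comparison.* Suppose that $q_1,\dots,q_j$ is admissible and that the filling has at least $j$ jobs. We claim that its first $j$ jobs have load at least $q_1+\dots+q_j$.

By induction, let $b'\ge b$ be the loads of the filling and of the sequence after $j-1$ jobs. Put $p=b+q_j-b'\le q_j$. If $p<1$, the claim is clear. Otherwise, a job of size $p$ appended at load $b'$ completes before $T(q_j)\le T(p)$. Hence the $j$th job of the filling has size at least $p$, which proves the claim.

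*Step 2: exchange machines.* For an allowed size $p\in(p_{k+1},p_k]$, let $E_p$ be a machine of speed $s=n_kp$. We claim that its filling has at most $n_k$ jobs, and fewer than $n_k$ jobs of size at least $p$. We may assume that it has at least $n_k$ jobs.

Multiply the $k$th witness by $p/p_k$, and round each size down to a multiple of $\varepsilon$. The resulting sizes are at least $p$. By (C1), the new sequence is admissible at speed $s$. By (C2), its load $b$ satisfies $b+p\ge T_ks$ when $\varepsilon$ is small. By Step 1, the $n_k$th job of the filling must therefore be smaller than $p$.

Let $q<p$ be the largest multiple of $\varepsilon$ with $b+q<T_ks$. The first $n_k$ jobs of the filling have load at least $b+q$. This follows from Step 1 if $q\ge1$, and from the bound $b+1$ otherwise. By (C3), for small $\varepsilon$,
$$b+q\ge T_ks-\varepsilon\ge rs-1 .$$
Hence no further job fits.

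*Step 3: the fast machine.* Take one machine of large integer speed $S$. Its filling has $S(T_k-T_{k-1})/p_k+O(1)$ jobs of size $p_k$, and at most one job with size strictly between $p_{k+1}$ and $p_k$. By (C4), it has at most $S-1$ jobs when $S$ is large.

*Step 4: a schedule of makespan at most $1$.* Divide the capacity of the fast machine into $S$ slots of size $1$, and that of $E_p$ into $n_k$ slots of size $p$. Define the *shortage* at $p$ as the number of jobs of size at least $p$, minus the number of slots of size at least $p$.

Start with the fast machine and the extra job. By Step 3, the shortage at $1$ is nonpositive. By Step 2, adding a copy of $E_p$ with its filling lowers the shortage at $p$, and does not raise it at any smaller size. Go through the allowed sizes $p>1$ in increasing order, adding copies of $E_p$ until the shortage at $p$ is nonpositive.

This process is finite, and at its end no shortage is positive. Assigning the $i$th largest job to the $i$th largest slot gives the required schedule. ∎

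## VI. A Numerical Certificate

We take $r=1.547$ and $\ell=12$. In the table, each witness is listed by the indices of its sizes, and $1^j$ denotes $j$ copies of $p_1$. The completion times are those of the last copy of $p_1$ and of each subsequent job. These times and the last column are rounded up, and the column for (C2) is rounded down.

| $k$ | $p_k$ | $T_k$ | $n_k$ | witness | completion times | $(B_k+p_k)/s_k$ | $s_k(r-T_k)$ |
|---|---|---|---|---|---|---|---|
| 1 | 1.828 | 1 | 1 | empty | none | 1 | 0.99992 |
| 2 | 1.350 | 1.177 | 2 | $1$ | 0.678 | 1.17703 | 0.999 |
| 3 | 1.314 | 1.195 | 2 | $1$ | 0.696 | 1.1955 | 0.926 |
| 4 | 1.277 | 1.287 | 3 | $1^2$ | 0.955 | 1.2876 | 0.997 |
| 5 | 1.248 | 1.309 | 3 | $1^2$ | 0.977 | 1.3098 | 0.892 |
| 6 | 1.219 | 1.333 | 3 | $1^2$ | 0.9998 | 1.33305 | 0.783 |
| 7 | 1.162 | 1.376 | 5 | $1^3,2$ | 0.944, 1.1763 | 1.3762 | 0.994 |
| 8 | 1.138 | 1.394 | 5 | $1^3,3$ | 0.964, 1.1948 | 1.3947 | 0.871 |
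| 9 | 1.112 | 1.419 | 7 | $1^4,2,4$ | 0.940, 1.113, 1.277 | 1.4197 | 0.997 |
| 10 | 1.085 | 1.447 | 7 | $1^4,2,5$ | 0.963, 1.141, 1.305 | 1.4476 | 0.760 |
| 11 | 1.070 | 1.470 | 12 | $1^7,2,4,5,8$ | 0.997, 1.102, 1.202, 1.299, 1.387 | 1.4703 | 0.989 |
| 12 | 1.047 | 1.491 | 14 | $1^8,2,3,4,7,10$ | 0.998, 1.090, 1.180, 1.267, 1.346, 1.420 | 1.4912 | 0.821 |

**Theorem 2.** *The worst-case ratio of LPT on uniform machines satisfies $1.547\le\rho^*\le1.554$.*

**Proof:** The last three columns verify (C1), (C2) and (C3). With $p_{13}=1$ and $T_{13}=1.547$, the thirteen terms in (C4), rounded up, are
$$0.547046,\ 0.131112,\ 0.013699,\ 0.072044,\ 0.017629,\ 0.019689,\ 0.037006,$$
$$0.015818,\ 0.022483,\ 0.025807,\ 0.021496,\ 0.020058,\ 0.056000 .$$
Their sum is $0.999887<1$. Lemma 9 gives the lower bound, and Theorem 1 gives the upper bound. ∎

## VII. Conclusions

We placed the worst-case ratio of LPT on uniform machines in an interval of length $0.007$. Both bounds come from counting jobs along a curve of size against completion time. The upper bound uses a smooth curve and weights with two cut-off sizes. The lower bound uses a staircase curve whose steps are supported by exchange machines. The exact value of $\rho^*$ within $[1.547,1.554]$ remains open.
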